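\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{secnotation}[theorem]{Notation for this section}
\newtheorem{note}[theorem]{Note}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\St}{\operatorname{St}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bU}{\mathbf U}
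\newcommand{\RR}{\mathbb R}
\newcommand{\up}[2]{{}^{#1}#2}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\itv}[2]{\mathord{]#1,#2[}}
\newcommand{\Lt}{(\!(t)\!)}
\newcommand{\pw}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\title{Root Graded Groups of 3-Spherical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We extend the coordinatisation of root graded groups from finite root systems to the root systems of all irreducible 3-spherical Coxeter systems of rank at least~3, crystallographic or not. Every root graded group of such a type is coordinatised by a family of algebraic structures, one for each connected subdiagram of rank~3, and this family determines all commutator relations. Conversely, every compatible family occurs, so there is no obstruction beyond rank~3. We assume nothing about the characteristic or about the existence of inverses.
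\end{abstract}

\section*{Preface}

A root graded group has subgroups indexed by a root system. They satisfy commutator relations and a non-degeneracy condition, and they are permuted by Weyl elements. Wiedemann \cite{Wie} proved that for finite irreducible crystallographic root systems of rank at least~3, the commutator relations are always those of an algebraic structure, such as a ring, a quadratic module or a Jordan module. The axioms make sense for the root system $\Phi$ of any Coxeter system, with Kac--Moody groups over rings as the model. We solve the coordinatisation problem and the existence problem for a large class of infinite root systems.

\subsection*{Main Results}

A Coxeter system is \emph{3-spherical} if any three of its generators generate a finite group. This class contains the finite types, the affine types of rank at least~4 and all simply-laced diagrams without triangles. The connected subdiagrams of rank~3 are then of type $\mathsf A_3$, $\mathsf B_3$ or $\mathsf H_3$, and the corresponding algebraic structures are known. A \emph{coordinate system of type $\Phi$} assigns such a structure to each of these subdiagrams and identifies the resulting commutator formulas on their overlaps (Definition~\ref{def:foundation}).

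\begin{main}
Let $\Phi$ be the root system of an irreducible 3-spherical Coxeter system of rank at least~$3$.
\begin{enumerate}
\item Every $\Phi$-graded group is coordinatised by a coordinate system of type $\Phi$.
\item Every coordinate system of type $\Phi$ coordinatises a $\Phi$-graded group. This group can be chosen so that $U^+\cap U^-=1$.
\item The coordinate system determines the commutator relations for all prenilpotent pairs $\{\alpha,\beta\}$. These relations involve only roots in $\RR_{>0}\alpha+\RR_{>0}\beta$.
\end{enumerate}
\end{main}

Part (a) is immediate from the known results in rank~3. The new assertions are (b) and (c). For example, an $\tilde{\mathsf A}_n$-graded group with $n\ge3$ is coordinatised by an associative ring with an automorphism, and any two Jordan modules over the same alternative ring, for possibly different involutions, give a $\tilde{\mathsf C}_3$-graded group. See Section~\ref{sec:final}.

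\subsection*{Known Results about Root Gradings}

For finite root systems of rank at least~3 both problems are solved. Coordinatisation is due to Shi \cite{Shi} and Wiedemann \cite{Wie}, to Berg--Wiedemann \cite{BW} in types $\mathsf H_3$ and $\mathsf H_4$, and to Voronetsky \cite{Vor1} for non-crystallographic gradings of types $\mathsf B_n$ and $\mathsf F_4$. Voronetsky also proved the existence theorem outside type $\mathsf H$. De~Medts--Wiedemann \cite{DMW} give another construction in crystallographic type $\mathsf F_4$. We use these results only in rank~3.

For infinite root systems, the closest earlier work concerns division structures or commutative rings. Tits \cite{Tit2} proposed to classify twin buildings by their foundations; see also \cite{Muh}. Bischof \cite{Bis1} treats the 3-spherical twin buildings, which correspond to the division case of our problem. Tits \cite{Tit1} defined split Kac--Moody groups over commutative rings, and Allcock \cite{All} showed that in the 3-spherical case their Steinberg groups are amalgams of groups of rank at most~2. We know of no earlier coordinatisation or existence theorem for general root gradings of infinite type.

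\subsection*{A Uniform Approach to the Existence Problem}

That existence should be decided in rank~3 is an idea of Ronan--Tits \cite{RT}. Their method relies on the Bruhat decomposition, which is lost over rings. Our model is instead Kac's construction of a graded Lie algebra from its local part \cite{Kac}. We adjoin a formal variable, so that a Gauss decomposition is available whenever one factor is small. This lets small negative root elements act on a free product of positive root groups. Since the action is polynomial, we can then put the variable equal to~1. We obtain a unipotent group $\bU^+$, and in the same way $\bU^-$. The amalgam of the rank-2 groups acts on a set built from $\bU^-$, a torus and $\bU^+$, which plays the role of a congruence subgroup. This action shows that the amalgam does not collapse.

\subsection*{Organisation of the Paper}

Sections~\ref{sec:def} and~\ref{sec:rank3} contain the definitions and the input from rank~3. We study the amalgam in Section~\ref{sec:found} and formal series in Section~\ref{sec:series}. The unipotent group and the action are constructed in Sections~\ref{sec:unip} and~\ref{sec:action}. Section~\ref{sec:final} contains the proof of the Main Theorem.

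\subsection*{Remarks on Related Topics}

In part (c), \emph{3-spherical} cannot be weakened to \emph{2-spherical}. Bischof \cite{Bis2,Bis3} constructs RGD-systems of type $(4,4,4)$ with root groups of order~2 and uncountably many different systems of commutator relations, whereas only finitely many choices are possible in rank~2. We do not decide whether existence is governed by rank~3 for all 2-spherical root gradings.

\section{Root Graded Groups: Definition and General Observations}\label{sec:def}

\begin{secnotation}
We denote by $W$ a Coxeter group whose diagram has finite vertex set $S$, by $\sigma_k$ and $\alpha_k$ ($k\in S$) its generators and simple roots, and by $\Phi=\Phi^+\cup\Phi^-$ its roots in the standard geometric representation. Thus all roots have length~1. For $T\subseteq S$ we have the subsystem $\Phi_T$. We put $\up gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, and we write $U_{\pm k}$ for $U_{\pm\alpha_k}$.
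\end{secnotation}

The \emph{root sequence} of a reduced word $w=\sigma_{k_1}\cdots\sigma_{k_n}$ consists of the roots $\beta_i=\sigma_{k_1}\cdots\sigma_{k_{i-1}}\alpha_{k_i}$. These are the positive roots which $w^{-1}$ makes negative. A pair of roots is \emph{prenilpotent} if it is $W$-conjugate to $\{\beta_1,\beta_n\}$ for some root sequence with $n\ge2$. We put $\itv\alpha\beta=\Phi\cap(\RR_{>0}\alpha+\RR_{>0}\beta)$.

\begin{definition}[Root graded group]\label{def:rgg}
A \emph{$\Phi$-grading} of a group $G$ is a generating family $(U_\alpha)_{\alpha\in\Phi}$ of non-trivial subgroups with the following properties, where $U^\pm=\gen{U_\alpha\mid\alpha\in\Phi^\pm}$.
\begin{enumerate}[label=(\roman*)]
\item $[U_{\beta_1},U_{\beta_n}]\le\gen{U_{\beta_2},\dots,U_{\beta_{n-1}}}$ for each root sequence with $n\ge2$.
\item For each $k\in S$ there is $\mu=yby'\in U_{-k}U_kU_{-k}$ with $\up\mu U_\alpha=U_{\sigma_k\alpha}$ for all $\alpha\in\Phi$.
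\item $U^+\cap U_\alpha=1$ for all $\alpha\in\Phi^-$.
\end{enumerate}
In (ii), $\mu$ is a \emph{Weyl element}, $(y,b,y')$ is a \emph{Weyl triple} and $b$ is \emph{Weyl-invertible}. We use the same words when $k$ and $-k$ are interchanged.
\end{definition}

\begin{note}
For finite $\Phi$ this is \cite[2.5.2]{Wie}, with no crystallographic requirement. Gradings of types $\mathsf C_n$ and $\mathsf{BC}_n$ are included as gradings of type $\mathsf B_n$. For infinite $\Phi$, axiom (i) is implied by the commutator axiom of Tits' RGD-systems \cite{Tit2}.
\end{note}

A \emph{weak grading} of finite type is defined by replacing (iii) with the condition that $U_{\beta_1}\times\dots\times U_{\beta_n}\to G$ is injective for every root sequence. Every grading of finite type is a weak grading \cite[2.4.17]{Wie}. In a weak grading, commutators have well-defined components $[x,y]_\gamma\in U_\gamma$. For each $T\subseteq S$ there is a retraction of $U^+$ onto $U_T^+=\gen{U_\alpha\mid\alpha\in\Phi_T^+}$ which kills the other root groups. The kernel of the retraction onto $U_k$ is normalised by $U_k$ and $U_{-k}$. We denote this kernel in $U_T^+$ by $U_T^k$, and by $V_{kj}$ if $T=\{j,k\}$.

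\begin{lemma}[{\cite[2.2.6, 2.2.20, 2.2.10, 2.2.34]{Wie}}]\label{lem:weyl}
In a weakly graded group of finite type, let $j,k$ be adjacent vertices and let $\mu=yby'$ be a Weyl element with $b\in U_k$.
\begin{enumerate}
\item The element $\mu^{-1}$ is a Weyl element, and $b^{-1}$, $y$, $y'$ are Weyl-invertible.
\item The Weyl triple is determined by $b$. We write $\mu=\mu(b)$.
\item We have $\up\mu x=[b,x]_{\sigma_k\alpha_j}$ for all $x\in U_j$.
\item Weyl elements at $j$ and $k$ satisfy the braid relation.
\end{enumerate}
\end{lemma}

\section{Root Gradings of Rank 3}\label{sec:rank3}

We recall the structures which occur in rank~3 and identify their Weyl-invertible elements. Rings are unital and non-zero, and $(p,q,r)$ denotes the associator.

\begin{definition}[{\cite[\S7]{Vor1}, in the form of \cite[\S2.2]{Vor2}}]\label{def:B3}
A \emph{$\mathsf B_3$-ring} consists of an alternative ring $R$ and a group $\Delta$, written additively, with the following data. The ring has an anti-endomorphism $*$ and an invertible nuclear element $\lambda$ with $\lambda^*=\lambda^{-1}$, $p^{**}=\lambda p\lambda^{-1}$ and
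\[
(p^*,q,r)=(p,q,r)^*=\lambda^{\pm1}(p,q,r)=(\lambda^{\pm1}p,q,r)=(p\lambda^{\pm1},q,r)=(p,q,r)\lambda^{\pm1}=-(p,q,r).
\]
There are an additive map $\phi\colon R\to\Delta$ with central image, a biadditive map $\gen{-,-}\colon\Delta^2\to R$ and a map $\rho\colon\Delta\to R$ with nuclear images, a map $\Delta\times R\to\Delta$, $(u,p)\mapsto u\cdot p$, which is additive in $u$, and an element $\iota\in\Delta$ with $\rho(\iota)=1$. They satisfy
\begin{gather*}
\phi(p+p^*\lambda)=0,\quad \phi((pq)r)=\phi(p(qr)),\quad \gen{v,u}=\gen{u,v}^*\lambda,\quad \gen{u,\phi(p)}=0,\\
u+v=v+u-\phi(\gen{u,v}),\quad \rho(u+v)=\rho(u)-\gen{u,v}+\rho(v),\quad \rho(\phi(p))=p-p^*\lambda,\\
\rho(u)+\gen{u,u}+\rho(u)^*\lambda=0,\quad u\cdot(p+q)=u\cdot p+\phi(q^*\rho(u)p)+u\cdot q,\quad u\cdot1=u,\\
\gen{u,v\cdot p}=\gen{u,v}p,\quad \phi(p)\cdot q=\phi(q^*pq),\quad (u\cdot p)\cdot q=u\cdot(pq),\quad \rho(u\cdot p)=p^*\rho(u)p.
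\end{gather*}
An \emph{$\mathsf A_3$-ring} is an associative ring, and an \emph{$\mathsf H_3$-ring} is a commutative associative ring.
\end{definition}

The Jordan modules of \cite{Wie} are $\mathsf B_3$-rings with $\lambda=-1$. To each of these structures we attach a \emph{standard group}.

In type $\mathsf A_3$ it is the elementary group $\mathrm E_4(R)$. In type $\mathsf H_3$ it is the Chevalley group of type $\mathsf D_6$ over $R$ with the folded grading of \cite{BW}. Here a linear map identifies $\mathsf D_6$ with $\mathsf H_3\cup\tau\mathsf H_3$, where $\tau$ is the golden ratio, and $U_\beta\cong R\times R$ is the product of the two commuting root groups at $\beta$ and $\tau\beta$. The edge labelled~5 unfolds to $\mathsf A_4$.

In type $\mathsf B_3$ let $i,j,k\in\{\pm1,\pm2,\pm3\}$ have distinct absolute values. Put $e_{-i}=-e_i$, and put $\lambda_i=1$ for $i>0$ and $\lambda_i=\lambda$ for $i<0$. The standard group is generated by homomorphic images $x_{ij}(R)$ and $x_i(\Delta)$, which belong to the roots in the directions $e_j-e_i$ and $e_i$. The relations are $x_{ij}(p)=x_{-j,-i}(-\lambda_j^*p^*\lambda_i)$ and
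\begin{align*}
[x_{ij}(p),x_{jk}(q)]&=x_{ik}(pq), & [x_{-i,j}(p),x_{ji}(q)]&=x_i(\phi(\lambda_ipq)),\\
[x_i(u),x_j(v)]&=x_{-i,j}(-\lambda_i^*\gen{u,v}), & [x_i(u),x_{ij}(p)]&=x_{-i,j}(\lambda_i^*\rho(u)p)\,x_j(-(u\cdot(-p))),
\end{align*}
and root groups of adjacent roots commute.

\begin{theorem}[\cite{Wie}, {\cite[\S\S7, 9]{Vor1}}, \cite{BW}]\label{thm:rank3}
Let $\mathsf X\in\{\mathsf A_3,\mathsf B_3,\mathsf H_3\}$. The standard group of each $\mathsf X$-ring is weakly $\mathsf X$-graded, with root groups isomorphic to $R$, $\Delta$ or $R\times R$ as described. Every $\mathsf X$-graded group has, up to isomorphism, the same root groups and commutator formulas as the standard group of some $\mathsf X$-ring.
\end{theorem}

We call a root element of a standard group \emph{invertible} if its coordinate is invertible in $R$ or $R\times R$, or is an element $u\in\Delta$ such that $\rho(u)$ is invertible. An edge of a diagram is \emph{simple} if its label is~3.

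\begin{lemma}\label{lem:units}
Let $G$ be a standard group and let $j,k$ be adjacent vertices. If $k$ lies on a simple edge, assume that $\{j,k\}$ is simple. For $b\in U_{\pm k}$ the following are equivalent:
\begin{enumerate}
\item $b$ is invertible.
\item $b$ is Weyl-invertible in $G$.
\item $b$ is Weyl-invertible in the subgroup of type $\Phi_{\{j,k\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (b) implies (c). Assume (c). Then the map in Lemma~\ref{lem:weyl}(c) is bijective. Up to fixed bijections, it is a one-sided multiplication by $b$ or by $\rho(b)$, or, for the edge labelled~5, the map $(x_1,x_2)\mapsto(b_1b_2x_1,b_2x_2)$. An element $r$ of an alternative ring is invertible if, say, right multiplication by $r$ is bijective, because $cr=1$ implies $(rc-1)r=0$. Hence (a) holds.

In types $\mathsf A_3$ and $\mathsf H_3$, the usual Weyl elements show that (a) implies (b). In type $\mathsf B_3$ it suffices to treat $x_{12}(r)$ and $x_3(u)$, since the relations have the same form for all indices. The relations give
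\begin{equation}\label{eq:cap}
U_{e_i}=\gen{[U_{e_j},U_{e_i-e_j}],U_{e_i+e_j}}\cap\gen{[U_{-e_j},U_{e_i+e_j}],U_{e_i-e_j}}.
\end{equation}

Let $r$ be invertible and put $w=x_{21}(-r^{-1})x_{12}(r)x_{21}(-r^{-1})$. Left and right multiplication by $r^{-1}$ are inverse to those by $r$. Hence the usual matrix computation shows that $w$ permutes the groups $U_{\pm e_1\pm e_3}$ and $U_{\pm e_2\pm e_3}$ correctly. It also centralises $U_{\pm e_3}$. The groups $U_{\pm e_1\pm e_2}$ are commutator groups of the former ones, and \eqref{eq:cap} takes care of $U_{\pm e_1}$ and $U_{\pm e_2}$. So $w$ is a Weyl element.

Now let $x=x_3(u)$ with $\rho(u)$ invertible. The group $\gen{U_{e_3},U_{-e_3}}$ centralises $U_{\pm e_1\pm e_2}$ and normalises $V_i=U_{e_i-e_3}U_{e_i}U_{e_i+e_3}$ for $i=\pm1,\pm2$. Put $z=x_{31}(1)$. The last component of $\up xz\in V_1$ is $c=x_{-3,1}(\rho(u))$. Conjugation by $x_{-3}(v)$ preserves this component and adds $-(v\cdot(-\rho(u)))$ to the middle one. Hence there is $a\in U_{-e_3}$ such that $g=ax$ satisfies $\up gz=dc$ with $d\in U_{e_1-e_3}$. For $y\in U_{e_2-e_1}$ we have $[y,z]\in V_2$, and so $V_2$ contains
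\[
\up g[y,z]=[y,dc]=[y,d]\,[d,[y,c]]\,[y,c].
\]
The outer factors lie in $V_2$ and the middle one lies in $U_{e_1+e_2}$, so the middle one is trivial. Taking $y=x_{12}(1)$ gives $d=1$. Letting $y$ vary gives $\up gU_{e_2-e_3}=U_{e_2+e_3}$. Conjugating by Weyl elements for $\pm e_1\pm e_2$, we obtain $\up gU_{e_i-e_3}=U_{e_i+e_3}$ for $i=\pm1,\pm2$.

As $\rho(-u)=\rho(u)^*\lambda$ is invertible, some $a'x^{-1}$ with $a'\in U_{-e_3}$ has the same property. Since $U_{-e_3}$ centralises $U_{e_i-e_3}$, the element $w=axa'^{-1}$ interchanges $U_{e_i-e_3}$ and $U_{e_i+e_3}$. The group $U_{e_1}$ is the centraliser in $V_1$ of $U_{e_2+e_3}\cup U_{e_2-e_3}$, so $w$ normalises it, and likewise $U_{-e_1}$ and $U_{\pm e_2}$. By \eqref{eq:cap}, $w$ interchanges $U_{e_3}$ and $U_{-e_3}$. So $w$ is a Weyl element.
\end{proof}

\begin{lemma}\label{lem:gen3}
In a standard group with diagram $T$, the group $U_T^+$ is generated by the $U_J^+$ with $|J|=2$. Hence $U_T^k$ is the normal closure in $U_T^+$ of the root groups of these $U_J^+$ other than $U_k$.
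\end{lemma}

\begin{proof}
In types $\mathsf A_3$ and $\mathsf H_3$ the simple root groups suffice. In type $\mathsf B_3$ with base $e_1-e_2$, $e_2-e_3$, $e_3$, the missing roots are $e_1+e_3$, $e_1+e_2$ and $e_1$. They are obtained in this order from $[U_{e_1-e_2},U_{e_2+e_3}]$, $[U_{e_1+e_3},U_{e_2-e_3}]$ and $[U_{e_2},U_{e_1-e_2}]$.
\end{proof}

\section{Foundations and Their Steinberg Groups}\label{sec:found}

\begin{notation}
From now on the diagram is connected and 3-spherical, and $|S|\ge3$. Subsets of $S$ with two or three elements are called \emph{pairs} or \emph{triples}. Every edge lies in a connected triple, and of two edges with a common vertex at least one is simple. We put $\Phi^{(2)}=\bigcup_{|J|=2}\Phi_J$. Each construction below has a negative version, obtained by replacing all roots with their opposites.
\end{notation}

\begin{definition}[Coordinate system]\label{def:foundation}
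A \emph{foundation} $\cF$ consists of groups $U_\beta$ for $\beta\in\Phi^{(2)}$ and, for all pairs $J$ and all non-proportional $\alpha,\beta\in\Phi_J$, of maps $U_\alpha\times U_\beta\to U_\gamma$ for $\gamma\in\itv\alpha\beta$. We regard these maps as \emph{commutator formulas} $[x,y]=\prod_\gamma[x,y]_\gamma$. Isomorphisms of foundations are families of group isomorphisms which preserve the formulas. We put $\cH=\Aut(\cF)$.

A foundation is a \emph{coordinate system} if its restriction to each connected triple $T$ is isomorphic to the foundation of a standard group $G_T$. A $\Phi$-graded group is \emph{coordinatised by $\cF$} if its foundation is isomorphic to $\cF$.
\end{definition}

For the rest of this section, $\cF$ is a coordinate system.

\begin{remark}\label{rem:weylrel}
Let $J=\{j,k\}$ be an edge. The action of a Weyl element at $k$ on the root groups of $\Phi_J$ is a consequence of the commutator formulas. For roots other than $\pm\alpha_k$ this is clear, because these formulas describe the action of $U_{\pm k}$ on $V_{kj}$ and on its negative version. Further, $\pm\alpha_k$ is the reflection of $\delta$ in $\gamma$ for some base $(\gamma,\delta)$ of $\Phi_J$. By Lemma~\ref{lem:weyl}(c), each element of $U_{\pm k}$ is a component of a commutator from $[U_\gamma,U_\delta]$, and hence a word in the other root groups. The conjugate of this word is evaluated by the formula for $(\sigma_k\gamma,\sigma_k\delta)$. In particular, Weyl triples for $J$ depend only on $\cF$.
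\end{remark}

\begin{construction}[Units]
For each $k$ choose a neighbour $j(k)$, joined to $k$ by a simple edge if possible. A \emph{unit} is an element $b\in U_{\pm k}$ which is Weyl-invertible for the edge $\{j(k),k\}$. The elements $\mu(b)$ are the \emph{Weyl elements at $k$}. We fix one of them and call it $n_k$.

If $l$ is another neighbour of $k$, then $\{j(k),k,l\}$ is a connected triple. By Lemmas~\ref{lem:units} and~\ref{lem:weyl}(b), $\mu(b)$ is a Weyl element for this triple. So it is one for every edge at $k$, always with the same action on $U_{\pm k}$. By the same lemmas it is a Weyl element in $G_T$ for every connected triple $T\ni k$.

For a disconnected triple $T$, we let $G_T$ be the direct product of groups belonging to its components, each taken inside a standard group. This is again weakly graded, with the same Weyl elements.
\end{construction}

\begin{definition}[Steinberg group]
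For $T\subseteq S$, the group $\St_T$ is generated by the groups $U_\beta$, $\beta\in\Phi^{(2)}\cap\Phi_T$. Its relations are the commutator formulas and the formulas for the action on $U_{\pm k}$ of the Weyl elements at $k\in T$. We put $X_k=\St_{\{k\}}$ and $\St=\St_S$.
\end{definition}

For a triple $T$ we have an epimorphism $\St_T\to G_T$. Hence root groups embed in $\St_T$ for $|T|\le3$, and $\St_J$ is weakly graded for each pair $J$. Each $\St_T$ is generated by the $U_{\pm k}$ with $k\in T$, and $\cH$ acts on it. In particular, an element of $\cH$ is determined by its action on the groups $U_{\pm k}$.

\begin{lemma}\label{lem:torus}
Let $g\in X_k$ be a product of an even number of Weyl elements at $k$. Then there is $h_g\in\cH$ which induces conjugation by $g$ on $\St_T$ for every $T\ni k$.
\end{lemma}

\begin{proof}
Each pair $J$ lies in a triple $T\ni k$, and $g$ normalises all root groups of $G_T$. This defines $h_g$ on the root groups of $\Phi_J$. On $U_{\pm j}$ the result does not depend on $J$, because it can be computed in $\St_{\{j,k\}}$. Finally, $h_g$ and conjugation by $g$ agree on generators of $\St_T$.
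\end{proof}

\begin{lemma}\label{lem:cell}
Let $J$ be a pair, $u\in U_J^+$ and $v\in U_J^-$. Assume that for each triple $T\supset J$, the element $vu$ normalises $U_\beta\le\St_T$ for all $\beta\in\Phi^{(2)}\cap\Phi_T$. Then $u=v=1$.
\end{lemma}

\begin{proof}
Write $J=\{j,k\}$, where $j$ has a neighbour $l\notin J$, and work in $G_T$ for $T=J\cup\{l\}$. As $v$ centralises $U_l$, the element $u$ normalises $U_l$. The retraction onto $U_l$ shows that $u$ centralises $U_l$. It also centralises $U_{-l}$, so $u=\up{n_l}u$. The retraction onto $U_J^+$ kills $\up{n_l}U_\beta$ for each $\beta\in\Phi_J^+$ which is not orthogonal to $\alpha_l$. The only root that can remain is $\alpha_k$, so $u\in U_k$. In the same way $v\in U_{-k}$.

If $k$ also has a neighbour outside $J$, then $u\in U_k\cap U_j=1$. Otherwise $k$ is adjacent to $j$. We have $\up{n_j}u\in U_J^+$ and $\up{n_j}v\in U_J^-$, and $\up{n_j}(vu)$ normalises $U_{\pm l}$. The first paragraph then gives $\up{n_j}u\in U_k\cap U_{\sigma_j\alpha_k}=1$. In both cases $v=1$ by symmetry.
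\end{proof}

\begin{lemma}\label{lem:rootgroups}
Let $T\subseteq S$ with $|T|\ge2$. There are subgroups $\hat U_\alpha\le\St_T$ for $\alpha\in\Phi_T$ such that $\hat U_\beta$ is the image of $U_\beta$ for $\beta\in\Phi^{(2)}$ and $\up\mu\hat U_\alpha=\hat U_{\sigma_k\alpha}$ for each Weyl element $\mu$ at $k\in T$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be generated by the Weyl elements at the vertices of $T$, and let $\mathcal N_0$ be generated by the products of two Weyl elements at the same vertex. By Lemma~\ref{lem:torus}, $\mathcal N_0$ normalises the images of the $U_\beta$ and permutes the Weyl elements at each vertex. The identity $\mu g\mu^{-1}=\mu\,(\up g\mu^{-1})\,g$ shows that $\mathcal N_0$ is normal in $\mathcal N$. By the braid relations, $\sigma_k\mapsto n_k\mathcal N_0$ defines a homomorphism $w\mapsto n_w\mathcal N_0$ on the Weyl group of $\Phi_T$.

We want to put $\hat U_{w\alpha_k}=\up{n_w}\hat U_k$. For this it suffices to show that $w\alpha_k=\alpha_l$ implies $\up{n_w}\hat U_k=\hat U_l$. We use the standard reduction to rank~2; compare \cite{Deo}. If $w\ne1$, choose $j$ with $w\alpha_j\in\Phi^-$ and put $J=\{j,k\}$. Write $w=w'w_J$ with $w_J\in\gen{\sigma_j,\sigma_k}$ and $w'\Phi_J^+\subseteq\Phi^+$. Then $w'$ is shorter than $w$. The root $w_J\alpha_k$ is positive, and it is simple because its image under $w'$ is simple. The claim holds for $w_J$ in $\St_J$ and for $w'$ by induction.
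\end{proof}

Let $T$ be a triple. Any two non-proportional roots of $\Phi_T$ are conjugate to two roots in some $\Phi_J$. Hence the groups $\hat U_\alpha\le\St_T$ satisfy the commutator relations of $G_T$, and we can regard $U_T^+$ as a subgroup of $\St_T$.

We denote by $\St^+\le\St$ the subgroup generated by the $\hat U_\beta$ with $\beta\in\Phi^{(2)}\cap\Phi^+$. We denote by $\St^k$ the subgroup generated by the images of $U_T^k$ for all triples $T\ni k$. The negative versions are $\St^-$ and $\St^{-k}$.

\begin{lemma}\label{lem:positive}
\begin{enumerate}
\item $X_k$ normalises $\St^k$, and $\St^+=\hat U_k\St^k$.
\item Let $\alpha\in\Phi^+$. Then $\hat U_\alpha\le\St^+$, and $\hat U_\alpha\le\St^k$ if $\alpha\ne\alpha_k$.
\item If $(\beta_1,\dots,\beta_n)$ is a root sequence of $w$, then $\St^+=\hat U_{\beta_1}\cdots\hat U_{\beta_n}\cdot(\St^+\cap\up{n_w}\St^+)$.
\end{enumerate}
\end{lemma}

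\begin{proof}
(a) The group $X_k$ normalises each $U_T^k$. Further, $\St^k$ contains all generators of $\St^+$ except $\hat U_k$, and it lies in $\St^+$ by Lemma~\ref{lem:gen3}.

(b) Write $\alpha=w\beta$ with $\beta\in\Phi_J^+$ for a pair $J$ with $w\Phi_J^+\subseteq\Phi^+$. We use induction on the length of $w$, the case $w=1$ being clear. Choose $l$ with $w\alpha_l\in\Phi^-$ and put $T=J\cup\{l\}$. Then $\alpha=w'\gamma$ with $\gamma\in\Phi_T^+$, where $w'\Phi_T^+\subseteq\Phi^+$ and $w'$ is shorter than $w$. By Lemma~\ref{lem:gen3}, $\hat U_\alpha$ lies in the group generated by the $\hat U_{w'\delta}$ with $\delta\in\Phi^{(2)}\cap\Phi_T^+$. By induction these lie in $\St^+$, and in $\St^k$ unless $w'\delta=\alpha_k$. In the latter case $\delta$ is simple. If $\alpha\ne\alpha_k$, the second part of Lemma~\ref{lem:gen3} then places $\hat U_\alpha$ in the normal closure of the remaining groups, and hence in $\St^k$.

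(c) Let $\beta_1=\alpha_k$. Split off a factor from $\hat U_k$ by (a), conjugate the remaining factor by $n_k^{-1}$ and use induction on $n$.
\end{proof}

\section{Formal Series}\label{sec:series}

In this section we extend scalars. We allow real exponents, so that the construction treats all roots alike and does not depend on the chosen coordinates.

\begin{construction}[Series]\label{con:series}
Let $A$ be a group whose commutators are central. A \emph{series} over $A$ is a family $(a_r)_{r\in\RR}$ with only finitely many non-trivial entries below any bound. We write it as the product of its \emph{monomials} $a_rt^r$ in increasing order. We multiply series by
\[
(ab)_r=a_rb_r\prod_{p>q,\ p+q=2r}[a_p,b_q].
\]
The last factor is central, multiplicative in $a$ and in $b$, and trivial if $a$ or $b$ has central entries. So we obtain a group $A\Lt$. The subgroup of finite series is presented by the monomials and the rules
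\begin{equation}\label{eq:rules}
(at^r)(bt^r)=(ab)t^r,\qquad [at^r,bt^{r'}]=[a,b]t^{(r+r')/2}.
\end{equation}
Continuity refers to the topology in which series with large exponents are small.
\end{construction}

\begin{lemma}\label{lem:B3series}
Let $(R,\Delta)$ be a $\mathsf B_3$-ring. Then $(R\Lt,\Delta\Lt)$ is a $\mathsf B_3$-ring with continuous operations, where $\lambda$ and $\iota$ are constants, $*$ acts on coefficients, and
\begin{align*}
\phi(pt^r)&=\phi(p)t^{r/\sqrt2}, & \gen{ut^r,vt^{r'}}&=\gen{u,v}t^{(r+r')/\sqrt2},\\
\rho(ut^r)&=\rho(u)t^{\sqrt2r}, & (ut^r)\cdot(pt^{r'})&=(u\cdot p)t^{r+\sqrt2r'}.
\end{align*}
\end{lemma}

\begin{proof}
We define the operations on words in monomials by expansion. For this we use the additivity of $\phi$, of $\gen{-,-}$ and of $u\mapsto u\cdot p$, and the axioms for $\rho(u+v)$ and $u\cdot(p+q)$. We must check that the result is unchanged when a rule \eqref{eq:rules} is applied to an argument, and that the axioms hold. Each check is an equation between two words in monomials. It is true for $t=1$, whatever the coefficients are.

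Treat variables which are added to each other as a single variable, and discard the vanishing terms $\gen{u,\phi(p)}$ and $\gen{\phi(p),u}$. Inspection of Definition~\ref{def:B3} shows that in each equation the terms have three properties.
\begin{enumerate}[label=(\roman*)]
\item A term involves one or two of the monomials of each variable.
\item A term which involves two monomials of the same variable is central.
\item The exponent of a term is a fixed linear combination, over the variables, of the mean exponent of the monomials involved.
\end{enumerate}
For example, in $\rho(u\cdot p)=p^*\rho(u)p$ all terms which involve $u_1t^{a_1}$, $u_2t^{a_2}$, $p_1t^{b_1}$ and $p_2t^{b_2}$ have exponent $(a_1+a_2)/\sqrt2+b_1+b_2$.

Thus the exponent depends only on the \emph{set} of monomials involved. Interchanging two non-central terms creates a commutator, which has the same three properties for the union of the two sets. So both sides can be collected into ordered sums with one monomial for each set. Now put $t=1$ and replace all coefficients outside a given set by $0$. Induction on the set shows that both sides have the same summand for each set. Hence the equation holds.

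Each coefficient of the result of an operation depends on only finitely many monomials of the arguments. So everything extends to infinite series.
\end{proof}

\begin{proposition}\label{prop:series}
Let $\cF$ be a coordinate system. There is a unique coordinate system $\cF\Lt$ with root groups $U_\beta\Lt$ whose commutator formulas are continuous and satisfy
\begin{equation}\label{eq:homog}
[xt^r,yt^{r'}]_\gamma=[x,y]_\gamma\,t^{ar+br'}\qquad\text{for }x\in U_\alpha,\ y\in U_\beta,\ \gamma=a\alpha+b\beta\in\itv\alpha\beta.
\end{equation}
\end{proposition}

\begin{proof}
The root groups have central commutators, so $U_\beta\Lt$ is defined. We have $[xx',y]=\up x[x',y]\,[x,y]$ and $[x,yy']=[x,y]\,\up y[x,y']$. By induction on the size of $\itv\alpha\beta$, the formulas \eqref{eq:homog} therefore determine the commutator formulas for finite series. By continuity they determine them for all series. It remains to find such formulas on each connected triple, since they then agree on overlaps.

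In type $\mathsf A_3$ take the ring $R\Lt$. In type $\mathsf B_3$ take Lemma~\ref{lem:B3series}. Its exponents give \eqref{eq:homog} for the unit vectors $e_i$ and $(e_j-e_i)/\sqrt2$. In type $\mathsf H_3$ take $R\Lt$, and identify $(a,b)t^r$ with $(at^r,bt^{\tau r})$. Then \eqref{eq:homog} holds because the folding map is linear.
\end{proof}

\begin{notation}\label{not:maps}
The series with non-negative exponents form a coordinate system $\cF\pw t$. The finite ones form subgroups $U_\beta[t]$, which are closed under the commutator formulas. By the induction in the last proof, a family of homomorphisms which is continuous, or defined only on finite series, preserves the commutator formulas as soon as it does so on monomials. This applies to the following maps:
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item the inclusion of the constants;
\item the \emph{reduction} $\cF\pw t\to\cF$, which takes the constant term;
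\item the \emph{evaluation} $\ev\colon U_\beta[t]\to U_\beta$ at $t=1$;
\item for a linear form $f$ on the span of $\Phi$, the \emph{shift} $t^f\in\Aut(\cF\Lt)$, which adds $f(\beta)$ to all exponents in $U_\beta\Lt$.
\end{itemize}
Let $\mu$ be a constant Weyl element at $k$, and let $\beta\ne\pm\alpha_k$ lie in some $\Phi_J$ with $k\in J$. A shift with $f(\alpha_k)=0$ shows that
\begin{equation}\label{eq:coeff}
\up\mu(xt^r)=(\up\mu x)t^r\qquad\text{for }x\in U_\beta.
\end{equation}
By Remark~\ref{rem:weylrel}, $\mu$ remains a Weyl element for the series. The reduction is surjective, so it also preserves Weyl triples. Hence both the inclusion and the reduction induce homomorphisms of Steinberg groups.

A circle denotes the kernel of reduction, as in $U_\beta^\circ$. Likewise $\cH^\circ$ is the group of automorphisms of $\cF\pw t$ which do not change the reduction of any element.
\end{notation}

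\begin{definition}
A coordinate system is \emph{rich} if it has the form $\cF\Lt$, or the form $\cF\pw s$ with $\cF$ rich.
\end{definition}

\begin{lemma}\label{lem:rich}
\begin{enumerate}
\item An element of $U_{\pm k}\pw t$ is a unit if its constant term is a unit.
\item In a rich system, each element of $U_{\pm k}$ is a product of two units.
\item In a rich system, $U_J^+=\gen{U_j,U_k}$ and $U_J^+[s]=\gen{U_j[s],U_k[s]}$ for each pair $J=\{j,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use Lemma~\ref{lem:units} in a connected triple containing $k$ and $j(k)$. A series over an alternative ring with invertible constant term is invertible, by the geometric series.

(b) By (a) and a shift, a series in $\cF\Lt$ is a unit if its lowest coefficient is one. Let $e$ be a constant unit and let $r$ be sufficiently negative. Then $a=(a\,(et^r)^{-1})\,(et^r)$ is a product of two units. By (a), the property passes from $\cF$ to $\cF\pw s$.

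(c) This is clear for the labels 2 and 3, and for the label 5 it is a property of $\mathsf A_4$. For the label 4, let $\beta_1,\dots,\beta_4$ be the positive roots in angular order, with $U_{\beta_1}$ and $U_{\beta_3}$ coordinatised by a ring. Choose $f$ with $f(\beta_2)=0$ and $f(\beta_3)=1$. The shift $\theta=t^f$ acts on the coefficients of any further series or polynomials. It is trivial on $U_{\beta_2}$, and $\theta-1$ is bijective on the abelian group $U_{\beta_3}$. The group $Y=\gen{U_{\beta_1},U_{\beta_4}}$ is $\theta$-invariant. By Lemma~\ref{lem:weyl}(c) it contains elements $y=y_2y_3$ with $y_i\in U_{\beta_i}$ and $y_3$ arbitrary. So it contains all $y^{-1}\theta(y)=y_3^{-1}\theta(y_3)$, and hence $U_{\beta_3}$. It then contains $U_{\beta_2}$, by Lemma~\ref{lem:weyl}(c) again. By \eqref{eq:coeff}, the same argument applies to polynomials.
\end{proof}

\begin{lemma}[Gauss decomposition]\label{lem:gauss}
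Let $\cF$ be rich, and work in $\cF\pw s$. For $a\in U_k$ and $b\in U_{-k}^\circ$ we have
\[
ba=a'gb'\quad\text{in }X_k,
\]
where $a'\in aU_k^\circ$, $b'\in U_{-k}^\circ$, and $g$ is a product of an even number of Weyl elements at $k$ with $h_g\in\cH^\circ$. The same holds with $k$ and $-k$ interchanged.
\end{lemma}

\begin{proof}
First let $a$ be a unit, with Weyl element $\mu=yay'$. By Lemmas~\ref{lem:weyl}(a) and~\ref{lem:rich}(a), $by^{-1}$ is a unit. Let $\mu'=x(by^{-1})x'$ be its Weyl element. Then
\[
ba=x^{-1}\cdot\mu'\mu\cdot(\mu^{-1}x'^{-1}\mu)\,y'^{-1},
\]
which has the form $a'gb'$ with $a'\in U_k$ and $b'\in U_{-k}$. After reduction we have $\bar g=(\bar a'^{-1}\bar a)\,\bar b'^{-1}$. Lemma~\ref{lem:cell}, applied to the inverse of this element, gives $\bar a'=\bar a$ and $\bar b'=1$, and so $\bar g=1$. For general $a$, apply this twice, using Lemma~\ref{lem:rich}(b).
\end{proof}

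\begin{lemma}\label{lem:test}
For each non-trivial constant $x\in U_k$ in $\cF\pw\eps$, there is $h\in\cH^\circ$ with $h(x)\ne x$.
\end{lemma}

\begin{proof}
Let $j$ be a neighbour of $k$ and let $e\in U_j$ be a constant unit. Then $b=e\cdot(e\eps)$ is a unit, and $g=\mu(e)^{-1}\mu(b)$ reduces to $1$. So $h_g\in\cH^\circ$. Suppose that $h_g(x)=x$. Then $[b,x]_\gamma=[e,x]_\gamma$ for $\gamma=\sigma_j\alpha_k$, by Lemma~\ref{lem:weyl}(c).

Choose $f$ with $f(\alpha_k)=0$ and $f(\alpha_j)=1$. The maps $y\eps^r\mapsto y\eps^{f(\beta)-r}$ on the finite series over the $U_\beta$ preserve \eqref{eq:rules} and \eqref{eq:homog}. They turn our equation into
\[
[(e\eps)\cdot e,x]_\gamma=[e,x]_\gamma\,\eps^{f(\gamma)},\qquad f(\gamma)>0.
\]
Reduction gives $[e,x]_\gamma=1$. Hence $x=1$, a contradiction.
\end{proof}

\section{The Unipotent Group}\label{sec:unip}

\begin{secnotation}
We denote by $\cF$ a rich coordinate system. For $T\subseteq S$, let $F_T$ be the free product of the groups $U_k$, $k\in T$, and put $F=F_S$. Let $\pi_k\colon F\to U_k$ be the projection and let $F^k$ be its kernel. For a triple $T$ we put $K_T=\ker(F_T\to\St_T)$. This group is $\cH$-invariant. It lies in every $F^k$, because of the retractions in $G_T$.
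\end{secnotation}

The group $F^k$ is the free product of the groups $\up aU_j$ with $a\in U_k$ and $j\ne k$. So we have a natural homomorphism
\[
q_k\colon F^k\to E_k,\qquad E_k=\mathop{\ast}_{j\ne k}V_{kj}.
\]
It is surjective by Lemma~\ref{lem:rich}(c). Its kernel is normally generated by elements of the groups $K_T$. The group $X_k$ acts on each $V_{kj}$ and hence on $E_k$.

\begin{definition}
A normal subgroup $N$ of $F$ is \emph{admissible} if it contains every $K_T$, lies in every $F^k$, and $q_k(N)$ is $X_k$-invariant for every $k$.
\end{definition}

\begin{proposition}\label{prop:admissible}
There exists an admissible subgroup.
\end{proposition}

\begin{proof}
We mark the objects attached to $\cF\pw s$ with a tilde. Let $M$ be the normal closure in $\tilde F$ of all $\tilde K_T$. It lies in $\tilde F^k$ and contains $\ker\tilde q_k$. We first show that $\tilde q_k(M)$ is invariant under each $b\in\tilde U_{-k}^\circ$.

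For every $a\in\tilde U_k$ choose a decomposition $ba=a'gb'$ as in Lemma~\ref{lem:gauss}. Since $\tilde F^k$ is the free product of the groups $\up a\tilde F_{S\setminus\{k\}}$, we can define an endomorphism $b_*$ of $\tilde F^k$ by
\[
b_*(\up ay)=\up{a'}h_g(y)\qquad\text{for }y\in\tilde F_{S\setminus\{k\}}.
\]
Let $y\in\tilde U_j$ with $j\ne k$. Then $b'$ commutes with $y$, so $b_*(\up ay)=\up{ba}y$ holds in the Steinberg group of $\{j,k\}$. Hence $\tilde q_k(b_*n)=b\cdot\tilde q_k(n)$ for all $n\in\tilde F^k$. For the same reason, $b_*$ preserves $\tilde K_T$ if $k\in T$. If $k\notin T$, then $b_*$ maps $\up a\tilde K_T$ to $\up{a'}\tilde K_T$. Since $M$ is the normal closure in $\tilde F^k$ of all the $\up a\tilde K_T$, we obtain $b_*(M)\le M$. This proves the invariance.

Now let $F[s]\le\tilde F$ be the free product of the groups $U_k[s]$, and put
\[
N=\ev(M\cap F[s]).
\]
This is a normal subgroup of $F$ which lies in every $F^k$. It contains every $K_T$, as we see from the constants. By normality, $q_k(N)$ is $U_k$-invariant.

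Let $b\in U_{-k}$ and $n\in M\cap F[s]$. The monomial $bs$ lies in $\tilde U_{-k}^\circ$, and $(bs)\cdot\tilde q_k(n)$ lies in the free product of the polynomial groups $V_{kj}[s]$. By Lemma~\ref{lem:rich}(c), this element equals $\tilde q_k(n')$ for some $n'\in F[s]\cap\tilde F^k$. It also lies in $\tilde q_k(M)$, so $n'\in M$. Evaluation gives
\[
b\cdot q_k(\ev n)=q_k(\ev n')\in q_k(N).\qedhere
\]
\end{proof}

Let $N$ be admissible, and put $\bU=F/N$ and $\bU^k=F^k/N$. Then $\bU^k=E_k/q_k(N)$, so $X_k$ acts on $\bU^k$. The subgroup $U_k$ acts by conjugation.

\begin{lemma}\label{lem:parabolic}
Let $J=\{j,k\}$ be a pair. Killing the $U_l$ with $l\notin J$ defines a retraction $\bU\to U_J^+$, whose kernel we denote by $\bU^J$. The decomposition $\bU^k=\bU^J\rtimes V_{kj}$ is $X_k$-invariant. The actions of $X_j$ and $X_k$ on $\bU^J$ extend to an action of $\St_J$.
\end{lemma}

\begin{proof}
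Since $N$ contains the $K_T$, we have a homomorphism $U_J^+\to\bU$. On $F^k$, the projection $F\to U_J^+$ is $q_k$ followed by the $X_k$-equivariant projection $E_k\to V_{kj}$. Hence the image of $N$ in $U_J^+$ lies in $V_{kj}\cap V_{jk}$ and is normalised by $n_j$ and $n_k$. Factorise one of its elements along a root sequence. The first factor is trivial. After conjugation by a Weyl element, the second one is seen to be trivial, and so on. So this image is trivial, which proves the first two assertions.

Let $T=J\cup\{l\}$ be a triple and put $Y=F_T/K_T\le\St_T$. Let $Y^k$ and $Y^J$ be the preimages of $\bU^k$ and $\bU^J$ in $Y$. Then $Y^k=\gen{V_{kj},V_{kl}}$. So $X_k$ normalises $Y^k$ in $\St_T$, and $Y^k\to\bU^k$ is equivariant. Consequently $X_k$ normalises $Y^J$, and so does $X_j$. Thus $\St_J$ acts on $Y^J$ by conjugation, and this induces the given actions of $X_j$ and $X_k$ on the image of $Y^J$. As $l$ varies, these images generate $\bU^J$. Hence every relation between $X_j$ and $X_k$ in $\St_J$ holds on $\bU^J$.
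\end{proof}

\section{An Action of the Steinberg Group}\label{sec:action}

\begin{secnotation}
We denote by $\cF_1$ a rich coordinate system. Unless stated otherwise, all objects belong to $\cF_1\pw\eps$, which is rich as well. We choose an admissible subgroup $N^+$ of $F^+=F$ and a negative version $N^-$ of $F^-$, and we put $\bU^\pm=F^\pm/N^\pm$.
\end{secnotation}

The reductions of $N^\pm$ are admissible for $\cF_1$. So we have reduction maps on $\bU^\pm$ which respect all the structure in Lemma~\ref{lem:parabolic}. As before, a circle denotes their kernels. We put
\[
\cK=(\bU^-)^\circ\times\cH^\circ\times(\bU^+)^\circ.
\]

\begin{proposition}\label{prop:action}
The group $\St$ acts on the set $\cK$. For $h\in\cH^\circ$, $u\in F^+$ and $v\in F^-$ we have
\[
u\cdot(1,h,1)=(1,\ h,\ h^{-1}(u)u^{-1}),\qquad v\cdot(1,h,1)=(v\,h(v)^{-1},\ h,\ 1).
\]
\end{proposition}

\begin{proof}
Let $J=\{j,k\}$ be a pair. Both $\cH$ and $\St_J$ map to $\prod_T\Aut(\St_T)$, where $T$ runs over the triples containing $J$. The map on $\cH$ is injective, because every vertex lies in such a triple. In this group we consider the subsets
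\[
\cK_J=(U_J^-)^\circ\,\cH^\circ\,(U_J^+)^\circ\quad\text{and}\quad\cK_k=U_{-k}^\circ\,\cH^\circ\,U_k^\circ.
\]
By Lemma~\ref{lem:cell}, the three factors of an element of $\cK_J$ are uniquely determined.

Let $a\in U_k$ and $vhu\in\cK_k$. Taking inverses in Lemma~\ref{lem:gauss}, we write $av=v'ga'$ with $v'\in U_{-k}^\circ$, $h_g\in\cH^\circ$ and $a'\in aU_k^\circ$. By Lemma~\ref{lem:torus},
\begin{equation}\label{eq:conj}
a(vhu)a^{-1}=v'\cdot h_gh\cdot h^{-1}(a')\,u\,a^{-1}\in\cK_k.
\end{equation}
There is a symmetric formula for $a\in U_{-k}$. So $X_k$ acts on $\cK_k$ by conjugation, and this action does not depend on $J$. Further,
\[
\cK_J=(V_{kj}^-)^\circ\,\cK_k\,V_{kj}^\circ,
\]
and $X_k$ normalises the outer factors. Hence $\cK_J$ is invariant under $X_k$, and likewise under $X_j$. So $\St_J$ acts on $\cK_J$.

By Lemma~\ref{lem:parabolic} we have a bijection
\[
(\bU^{-J})^\circ\times\cK_J\times(\bU^J)^\circ\to\cK,\qquad(v',vhu,u')\mapsto(v'v,h,uu').
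\]
We let $\St_J$ act on the three factors separately. The restriction of this action to $X_k$ is the factorwise action on $(\bU^{-k})^\circ\times\cK_k\times(\bU^k)^\circ$, which does not depend on $J$. Every defining relation of $\St$ belongs to some $\St_J$. So these actions define an action of $\St$.

By \eqref{eq:conj}, an element $a\in U_k$ maps $(1,h,u)$ to $(1,h,h^{-1}(a)ua^{-1})$. This gives the first formula, and the second is symmetric.
\end{proof}

\begin{proposition}\label{prop:nocollapse}
Let $\cF$ be any coordinate system, $x\in U_k$ and $y\in U_{-k}$. If the cosets $x\St^k$ and $y\St^{-k}$ meet in the Steinberg group of $\cF$, then $x=1$ and $y=1$.
\end{proposition}

\begin{proof}
We pass to $\cF_1=\cF\Lt$. By Lemmas~\ref{lem:rich}(c) and~\ref{lem:gen3}, $\St^k$ is then the image of $F^k$, and similarly for $\St^{-k}$. So there are $u\in F^+$ and $v\in F^-$, both constant with respect to $\eps$, with the same image in $\St$ and with $\pi_k(u)=x$ and $\pi_{-k}(v)=y$. By Proposition~\ref{prop:action}, $h^{-1}(u)u^{-1}$ is trivial in $\bU^+$ for all $h\in\cH^\circ$. Applying $\pi_k$, we see that $\cH^\circ$ fixes $x$. So $x=1$ by Lemma~\ref{lem:test}. In the same way $y=1$.
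\end{proof}

\section{The Coordinatisation}\label{sec:final}

\begin{secnotation}
We denote by $\cF$ a coordinate system, and we put $Z=\St^+\cap\St^-$.
\end{secnotation}

By Proposition~\ref{prop:nocollapse} and Lemma~\ref{lem:positive}(a), we have $Z=\St^k\cap\St^{-k}$ for every $k$. Hence every $X_k$ normalises $Z$, so $Z$ is normal in $\St$. We put $G(\cF)=\St/Z$ and denote the images of $\hat U_\alpha$, $\St^\pm$ and $\St^{\pm k}$ by $U_\alpha$, $U^\pm$ and $U^{\pm k}$. Again by Proposition~\ref{prop:nocollapse}, the given root groups embed in $G(\cF)$ and $U^+=U^k\rtimes U_k$. By construction, $U^+\cap U^-=1$.

\begin{lemma}\label{lem:comm}
Let $(\beta_1,\dots,\beta_n)$ be a root sequence with $n\ge2$, and let $x\in U_{\beta_1}$ and $y\in U_{\beta_n}$ in $G(\cF)$. Then $[x,y]=g_2\cdots g_{n-1}$ for unique $g_i\in U_{\beta_i}$, and $g_i=1$ unless $\beta_i\in\itv{\beta_1}{\beta_n}$.
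\end{lemma}

\begin{proof}
Let the sequence belong to $w=\sigma_{k_1}\cdots\sigma_{k_n}$. By Lemma~\ref{lem:positive}(b), $x$, $y$ and all $U_{\beta_i}$ lie in $U^+\cap\up{n_w}U^-$. By Lemma~\ref{lem:positive}(c), $[x,y]=g_1\cdots g_nd$ with $d\in\up{n_w}U^+$. As $d$ also lies in $\up{n_w}U^-$, it is trivial. The projection $U^+\to U_{k_1}$ determines $g_1$, and conjugation by Weyl elements then determines the other factors in turn. This projection kills $y$, so $g_1=1$. Similarly, conjugating by $n_w^{-1}$ and projecting $U^-$ onto $U_{-k_n}$ gives $g_n=1$.

The homomorphism $G(\cF)\to G(\cF\Lt)$ is injective on root groups, so we may work in the latter group. The shifts $t^f$ act on it. By \eqref{eq:coeff},
\[
t^f(\up{n_k}g)=\up{n_k}\bigl(t^{f\circ\sigma_k}(g)\bigr)
\]
holds for $g$ in a generating set, and hence for all $g$. So $t^f$ acts on each $U_\alpha$ by adding $f(\alpha)$ to the exponents. It acts trivially if $f(\alpha)=0$, and it fixes no non-trivial element otherwise. If $f(\beta_1)=f(\beta_n)=0$, then $t^f$ fixes $x$, $y$ and hence every $g_i$. Thus $g_i\ne1$ implies $\beta_i=a\beta_1+b\beta_n$ with $a,b\in\RR$.

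The reflection $\sigma_{k_1}$ makes $\beta_1$ negative and keeps $\beta_i$ and $\beta_n$ positive. This forces $b>0$. The element $(\sigma_{k_1}\cdots\sigma_{k_{n-1}})^{-1}$ makes $\beta_1$ and $\beta_i$ negative and keeps $\beta_n$ positive. This forces $a>0$.
\end{proof}

\begin{theorem}[Coordinatisation and existence theorem]\label{thm:main}
Let $\Phi$ be irreducible, 3-spherical and of rank at least~$3$.
\begin{enumerate}
\item Every $\Phi$-graded group is coordinatised by a coordinate system.
\item For every coordinate system $\cF$, the group $G(\cF)$ is $\Phi$-graded, is coordinatised by $\cF$ and satisfies $U^+\cap U^-=1$.
\item Let $(G',(U'_\alpha))$ be any $\Phi$-graded group coordinatised by $\cF$. Then the identification of the foundations extends to isomorphisms $U_\alpha\to U'_\alpha$, $\alpha\in\Phi$, which preserve the commutator formulas of all prenilpotent pairs. In particular, $[U'_\alpha,U'_\beta]\le\gen{U'_\gamma\mid\gamma\in\itv\alpha\beta}$ for each such pair.
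\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Theorem~\ref{thm:rank3} to the subgroup which belongs to each connected triple. Assertion (b) follows from Lemmas~\ref{lem:rootgroups}, \ref{lem:positive} and~\ref{lem:comm}.

For (c), choose the $n_k$ to be Weyl elements of $G'$. The natural epimorphism $\St\to G'$ maps $\hat U_\alpha$ isomorphically onto $U'_\alpha$, which defines the required isomorphisms. Lift the formula of Lemma~\ref{lem:comm} to an equation $[x,y]=g_2\cdots g_{n-1}z$ in $\St$ with $z\in Z$. We must show that the image $z'$ of $z$ in $G'$ is trivial.

By axiom (i) of Definition~\ref{def:rgg}, the product $U'_{\beta_1}\cdots U'_{\beta_n}$ is a group, so $z'=z_1\cdots z_n$ with $z_i\in U'_{\beta_i}$. The image $Z'$ of $Z$ is normal in $G'$, and for each $k$ it lies in the image $U'^k$ of $\St^k$. Conjugation by $n_k$ and axiom (iii) show that $U'_k\cap U'^k=1$. By Lemma~\ref{lem:positive}(b), it follows that $z_1=1$. Conjugating by $n_{k_1}^{-1}$, which preserves $Z'$, gives $z_2=1$, and so on. Hence $z'=1$.
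\end{proof}

\begin{corollary}
A foundation of type $\Phi$ is the foundation of a $\Phi$-graded group if and only if each of its restrictions to a connected triple is the foundation of a root graded group.
\end{corollary}

In the simply-laced case the coordinate systems can be listed.

\begin{corollary}
Let the diagram $\Gamma$ be connected, simply-laced and triangle-free, with at least three vertices. The $\Phi$-graded groups are coordinatised by the following structures, and all of these occur:
\begin{enumerate}
\item an associative ring, if $\Gamma$ is a path;
\item an associative ring with an automorphism, if $\Gamma$ is a cycle;
\item a commutative associative ring $R$ with a homomorphism $\pi_1(\Gamma)\to\Aut(R)$, in all other cases.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix a unit $e_k$ in each $U_k$. For an oriented edge $(j,k)$, define $\tau_{jk}\colon U_j\to U_k$ by $[x,e_k]=[e_j,\tau_{jk}(x)]$. Define a ring $R_{jk}$ on $U_j$ by $[x\cdot x',e_k]=[x,\tau_{jk}(x')]$. On a path $(j,k,l)$ we may choose coordinates in which the three units equal~$1$. Then we see that $R_{jk}$ is associative, that $R_{kl}=R_{kj}^{\mathrm{op}}$, and that $\tau_{jk}\colon R_{jk}\to R_{kl}$ is an isomorphism. These data determine the foundation of the triple, with $U_{-k}$ parametrised through $\mu(e_k)$. Three edges at $k$ force $R_{kj}=R_{kj}^{\mathrm{op}}$. Transport along paths now gives the list.

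Conversely, each listed structure defines a coordinate system by gluing the foundations of the groups $\mathrm E_3(R)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}[Type $\tilde{\mathsf C}_n$]
Let $n\ge3$, and let $(R,\Delta)$ and $(R^{\mathrm{op}},\Delta')$ be $\mathsf B_3$-rings, with $R$ associative if $n\ge4$. Put $R$ on the inner vertices of the diagram $\tilde{\mathsf C}_n$, and put $\Delta$ and $\Delta'$ on its two ends. Two connected triples which overlap in an edge do so in a simple edge with ring $R$, so this is a coordinate system. Hence it coordinatises a $\tilde{\mathsf C}_n$-graded group. No relation between the two anti-automorphisms of $R$ is required.
\end{example}

\begin{thebibliography}{DMW26}

\bibitem[All16]{All} D.~Allcock, \emph{Steinberg groups as amalgams}, Algebra Number Theory 10 (2016).

\bibitem[BW25]{BW} L.~Berg and T.~Wiedemann, \emph{Root graded groups of type $H_3$ and $H_4$}, J.~Algebra 682 (2025), arXiv:2408.06745.

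\bibitem[Bis23]{Bis1} S.~Bischof, \emph{3-spherical twin buildings}, arXiv:2307.09073.

\bibitem[Bis24]{Bis2} S.~Bischof, \emph{Construction of commutator blueprints}, arXiv:2407.15506.

\bibitem[Bis25]{Bis3} S.~Bischof, \emph{Uncountably many 2-spherical groups of Kac--Moody type of rank 3 over $\mathbb F_2$}, arXiv:2504.17513.

\bibitem[DMW26]{DMW} T.~De~Medts and T.~Wiedemann, \emph{From cubic norm pairs to $G_2$- and $F_4$-graded groups and Lie algebras}, arXiv:2602.06147.

\bibitem[Deo82]{Deo} V.~V.~Deodhar, \emph{On the root system of a Coxeter group}, Comm.\ Algebra 10 (1982).

\bibitem[Kac68]{Kac} V.~G.~Kac, \emph{Simple irreducible graded Lie algebras of finite growth}, Math.\ USSR Izv.\ 2 (1968).

\bibitem[M\"uh99]{Muh} B.~M\"uhlherr, \emph{Locally split and locally finite twin buildings of 2-spherical type}, J.~Reine Angew.\ Math.\ 511 (1999).

\bibitem[RT87]{RT} M.~Ronan and J.~Tits, \emph{Building buildings}, Math.\ Ann.\ 278 (1987).

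\bibitem[Shi93]{Shi} Z.~Shi, \emph{Groups graded by finite root systems}, Tohoku Math.\ J.\ 45 (1993).

\bibitem[Tit87]{Tit1} J.~Tits, \emph{Uniqueness and presentation of Kac--Moody groups over fields}, J.~Algebra 105 (1987).

\bibitem[Tit92]{Tit2} J.~Tits, \emph{Twin buildings and groups of Kac--Moody type}, in: Groups, Combinatorics and Geometry (Durham, 1990), Cambridge University Press, 1992.

\bibitem[Vor24]{Vor1} E.~Voronetsky, \emph{Root graded groups revisited}, arXiv:2406.03558.

\bibitem[Vor25]{Vor2} E.~Voronetsky, \emph{Locally isotropic Steinberg groups II. Schur multipliers}, arXiv:2507.04519.

\bibitem[Wie24]{Wie} T.~Wiedemann, \emph{Root graded groups}, arXiv:2404.02042.

\end{thebibliography}
\end{document}
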